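\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the heavy-traffic limit\\ for short queues in the supermarket model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eschenfeldt and Gamarnik proved that, in the supermarket model with $n$ servers in heavy traffic, the fractions of short queues, magnified by a factor $\eta_n=O(\sqrt n)$, converge to the solution of an infinite linear system of differential equations. We prove their theorem by one Gronwall estimate on the distance between the process and its limit. The proof needs no stopping time, no nonlinear solution map, no a priori moment estimate and no central limit theorem. It also removes one hypothesis on the initial state, gives an error bound, and works for all $\eta_n=o(n)$. The last condition cannot be weakened to $\eta_n=O(n)$.
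\end{abstract}

\section{The theorem}

\subsection{Model and notation}

Fix an integer $d\ge2$. There are $n$ queues, each with an exponential server of rate $1$. Customers arrive as a Poisson process of rate $n\lambda_n$, where $\lambda_n\le1$. Each customer samples $d$ queues uniformly with replacement and joins a shortest one. This is the supermarket model of Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and Mitzenmacher \cite{Mit}.

Let $S^n_i(t)$ be the fraction of queues with at least $i$ customers at time $t$. For a scale $\eta_n\ge1$ put
\[
T^n_i(t)=\eta_n\bigl(1-S^n_i(t)\bigr)\in[0,\eta_n].
\]
Since $T^n_0=0$, we index sequences by $i\ge1$ and always take coordinate $0$ to be zero. The process $T^n$ is a Markov chain on a countable set, with total jump rate at most $2n$. Its $i$th coordinate jumps
\begin{equation}\label{rates}
\begin{aligned}
&\text{by }+\eta_n/n &&\text{at rate } n\,(S^n_i-S^n_{i+1}) &&\text{(departures)},\\
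&\text{by }-\eta_n/n &&\text{at rate } n\lambda_n\bigl((S^n_{i-1})^d-(S^n_i)^d\bigr) &&\text{(arrivals)}.
\end{aligned}
\end{equation}

We use the weighted norms of \cite{EG}. For $r>1$, a sequence $z$ and a sequence-valued path $x$, let
\[
\|z\|_r=\sum_{i\ge1}r^{-i}|z_i|,\qquad
\|x\|_{r,t}=\sum_{i\ge1}r^{-i}\sup_{0\le s\le t}|x_i(s)|.
\]
Let $\ell_r$ be the Banach space of sequences with $\|z\|_r<\infty$. Let $D^r_t$ be the set of c\`adl\`ag paths $x:[0,t]\to\R^\infty$ with $\|x\|_{r,t}<\infty$. In \cite{EG} these sets are called $\R^{\infty,r}$ and $D^{\infty,r}_t$, and weak convergence in them refers to the product topology.

The limit equation, read coordinate by coordinate, is
\begin{equation}\label{ode}
x(t)=x(0)+\int_0^t Ax(s)\dd s,\qquad
(Az)_i=(z_{i+1}-z_i)-d\,(z_i-z_{i-1}).
\end{equation}

\subsection{What was known}

\begin{theoremA}[Eschenfeldt and Gamarnik {\cite[Theorem 2]{EG}}]
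Let $\lambda_n\uparrow1$, $\eta_n\to\infty$ and $\rho>1$. Assume that
\begin{enumerate}
\item[(a)] $\eta_n(1-\lambda_n)\to\beta\in(0,\infty)$ and $\eta_n=O(\sqrt n)$;
\item[(b)] $T^n(0)\Rightarrow T(0)$ in the product topology, for a random $T(0)\in\ell_\rho$;
\item[(c)] $\limsup_n\E\|T^n(0)\|_\rho<\infty$;
\item[(d)] for some $\alpha\in(0,1/2)$ and all large $n$, almost surely $T^n_i(0)\le\eta_n^\alpha$ for all $i\le\frac\alpha2\log_\rho\eta_n$.
\end{enumerate}
Then for every $t\ge0$ we have $T^n\Rightarrow T$ in $D^\rho_t$ with the product topology, where $T$ is the unique solution of \eqref{ode} in $D^\rho_t$ started at $T(0)$.
\end{theoremA}

The only earlier proof we know is the original one \cite[Sections 4--6]{EG}. It solves a stopped infinite system of nonlinear integral equations by contraction, and proves that the solution is continuous in four parameters by comparing Picard iterates. It controls the noise with an a priori moment bound, a splitting of the coordinates at level $\frac\alpha2\log_\rho\eta_n$, and the functional central limit theorem. It ends with a localized continuous mapping argument and the removal of the stopping time.

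Theorem A is discussed in the survey \cite[Section 3.4]{survey}. Later work treats related but different limits: stationary approximations \cite{Ying}, a growing number of choices \cite{BBD}, and the load $1-1/n$ in stationarity and on time scales of order $n$ \cite{Kal}.

\subsection{What is new}

We give a short direct proof of the following stronger statement.

\begin{theorem}\label{main}
Let $\lambda_n\to1$, $\eta_n\to\infty$, $\eta_n/n\to0$ and $\rho>1$. Assume \textup{(b)} and
\begin{equation}\label{tight}
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\bigl(\|T^n(0)\|_\rho>K\bigr)=0.
\end{equation}
Then for every $t$, equation \eqref{ode} has a unique solution $T\in D^\rho_t$ started at $T(0)$. The processes $T^n$ and $T$ can be realized on one probability space so that
\begin{equation}\label{conv}
\|T^n-T\|_{r,t}\to0\quad\text{in probability, for all }r>\rho\text{ and }t\ge0.
\end{equation}
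In particular, $T^n\Rightarrow T$ in $D^\rho_t$ with the product topology.
\end{theorem}

Theorem \ref{main} contains Theorem A. Indeed, (a) gives $\eta_n/n\to0$, and (c) gives \eqref{tight} by Markov's inequality. Hypothesis (d) is not needed, nor is any relation between $\lambda_n$ and $\eta_n$.

We treat the theorem as a law of large numbers for a population of size $n/\eta_n$. The scheme of a martingale inequality followed by Gronwall's lemma is classical. It goes back to Kurtz \cite{Kurtz}; see also Darling and Norris \cite[Section 4.1]{DN} and, for weighted $\ell^1$ norms, Barbour and Luczak \cite{BL}. Three observations let us carry it out directly here.
\begin{enumerate}
\item The drift is Lipschitz on the whole state space, uniformly in $n$. So it needs to be linearized only along the limit path, and $T^n$ never has to be stopped.
\item The variance of the noise is at most $\eta_n/n$ times a linear function of the path. So the noise can be absorbed into the same Gronwall inequality as the drift.
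\item Raising the weight from $\rho$ to $r>\rho$ turns coordinatewise convergence of the initial states into convergence in norm. So no continuity theorem for the product topology is needed.
\end{enumerate}

\subsection{Tools}

We use no lemma of \cite{EG} and no general fluid limit theorem. Besides elementary measure theory, the proof uses three textbook facts.

\begin{description}
\item[Gronwall's lemma.] Let $h$ and $c$ be finite, nonnegative and nondecreasing on $[0,t_0]$, and let $K\ge0$. If $h(t)\le c(t)+K\int_0^th(s)\dd s$ on $[0,t_0]$, then $h(t)\le c(t)e^{Kt}$ there.

\item[Dynkin's martingale and Doob's inequality] (see \cite[Section 8]{DN}). Let $X$ be a Markov chain on a countable set, with jump rates $q(\cdot,\cdot)$ and bounded total rate. Let $f$ be bounded. Then
\[
M(t)=f(X_t)-f(X_0)-\int_0^t\sum_y q(X_s,y)\bigl(f(y)-f(X_s)\bigr)\dd s
\]
is a martingale, and
\begin{equation}\label{doob}
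\E\sup_{s\le t}M(s)^2\le4\,\E M(t)^2
=4\,\E\int_0^t\sum_y q(X_s,y)\bigl(f(y)-f(X_s)\bigr)^2\dd s.
\end{equation}

\item[Skorokhod's representation] \cite[Theorem 6.7]{Bil}. Weakly convergent random elements of a separable metric space have copies, on one probability space, that converge almost surely.
\end{description}

\section{Proof of Theorem \ref{main}}

In Steps 1 and 2 the weight $r>1$ is arbitrary. Put $L=d/r+d+1+r$. Shifting indices and using Tonelli's theorem give, respectively,
\begin{gather}
\sum_{i\ge1}r^{-i}\bigl(d|w_{i-1}|+(d+1)|w_i|+|w_{i+1}|\bigr)\le L\|w\|_r,\label{shift}\\
\Bigl\|\int_0^{\cdot}g(s)\dd s\Bigr\|_{r,t}\le\int_0^t\|g(s)\|_r\dd s.\label{int}
\end{gather}
Note also that $\|g(s)\|_r\le\|g\|_{r,s}$.

\subsection*{Step 1. The limit equation}

By \eqref{shift}, $A$ is a bounded operator on $\ell_r$ of norm at most $L$. Hence for $z\in\ell_r$ the continuous path $x(s)=e^{sA}z=\sum_{k\ge0}s^kA^kz/k!$ solves \eqref{ode}, and
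\begin{equation}\label{growth}
\|x\|_{r,t}\le\sum_{k\ge0}\frac{t^k}{k!}\|A^kz\|_r\le e^{Lt}\|z\|_r.
\end{equation}
Let $w$ be the difference of two solutions in $D^r_t$ with the same initial value. By \eqref{shift} and \eqref{int}, $\|w\|_{r,s}\le L\int_0^s\|w\|_{r,v}\dd v$ for $s\le t$. So $w=0$ by Gronwall's lemma. Taking $r=\rho$ proves the existence and uniqueness of $T$.

\subsection*{Step 2. The estimate}

Fix $n$ so large that $\eps:=\eta_n/n\le1$. In this step $T^n(0)$ is deterministic, $z\in\ell_r$ is arbitrary, and $x(s)=e^{sA}z$. We bound
\[
h(t)=\E\|T^n-x\|_{r,t}.
\]
This function is nondecreasing. It is finite by \eqref{growth}, since $0\le T^n_i\le\eta_n$.

\paragraph{The drift.} For $u\in\R$ define
\[
\varphi_n(u)=\lambda_n d\int_0^u\bigl(1-|v|/\eta_n\bigr)_+^{d-1}\dd v,
\qquad \psi_n(u)=d\,u-\varphi_n(u).
\]
Then $0\le\varphi_n'\le d$ on $\R$, and $\varphi_n(u)=\lambda_n\eta_n\bigl(1-(1-u/\eta_n)^d\bigr)$ for $0\le u\le\eta_n$. The two rates in \eqref{rates} are therefore
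\begin{equation}\label{rates2}
\eps^{-1}\bigl(T^n_{i+1}-T^n_i\bigr)\qquad\text{and}\qquad
\eps^{-1}\bigl(\varphi_n(T^n_i)-\varphi_n(T^n_{i-1})\bigr).
\end{equation}
So $T^n(t)=T^n(0)+\int_0^tF(T^n(s))\dd s+M(t)$, where $M_i$ is Dynkin's martingale for the $i$th coordinate and
\[
F(y)_i=(y_{i+1}-y_i)-\bigl(\varphi_n(y_i)-\varphi_n(y_{i-1})\bigr).
\]
Subtracting \eqref{ode} gives
\[
T^n(t)-x(t)=T^n(0)-z+\int_0^t\bigl[F(T^n)-F(x)\bigr]\dd s+\int_0^t\bigl[F(x)-Ax\bigr]\dd s+M(t).
\]
Since $\varphi_n$ is $d$-Lipschitz, \eqref{shift} shows that $F$ is $L$-Lipschitz on $\ell_r$. Also $(F(x)-Ax)_i=\psi_n(x_i)-\psi_n(x_{i-1})$. Taking norms and expectations and using \eqref{int}, we get
\begin{equation}\label{pre}
h(t)\le\|T^n(0)-z\|_r+L\int_0^th(s)\dd s+\Delta_n(t,z)+\E\|M\|_{r,t},
\end{equation}
where
\[
\Delta_n(t,z)=2\int_0^t\sum_{i\ge1}r^{-i}\bigl|\psi_n(x_i(s))\bigr|\dd s.
\]
We have $|\psi_n(u)|\le d|u|$. Moreover $\psi_n(u)\to0$ for each $u$, because $\lambda_n\to1$ and $\eta_n\to\infty$. By \eqref{growth} and dominated convergence,
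\begin{equation}\label{delta}
\Delta_n(t,z)\to0\qquad\text{for each fixed }z\in\ell_r\text{ and }t\ge0.
\end{equation}

\paragraph{The noise.} The jumps of $T^n_i$ have size $\eps$, and the rates \eqref{rates2} add up to at most $\eps^{-1}(d\,T^n_i+T^n_{i+1})$. Put $V_i=\E\int_0^t(d\,T^n_i+T^n_{i+1})\dd s$. By Cauchy--Schwarz, \eqref{doob} and $2\sqrt V\le1+V$,
\[
\E\sup_{s\le t}|M_i(s)|\le2\sqrt{\eps V_i}\le\sqrt\eps\,(1+V_i).
\]
By \eqref{shift} and \eqref{growth},
\[
\sum_{i\ge1}r^{-i}V_i\le L\int_0^t\E\|T^n(s)\|_r\dd s
\le L\int_0^t\bigl(h(s)+e^{Ls}\|z\|_r\bigr)\dd s.
\]
Since $\eps\le1$, it follows that
\[
\E\|M\|_{r,t}\le\sqrt\eps\,\Bigl(\frac1{r-1}+e^{Lt}\|z\|_r\Bigr)+L\int_0^th(s)\dd s.
\]
Insert this in \eqref{pre} and apply Gronwall's lemma:
\begin{equation}\label{key}
\E\|T^n-x\|_{r,t}\le e^{2Lt}\Bigl[\|T^n(0)-z\|_r+\Delta_n(t,z)
+\sqrt{\frac{\eta_n}{n}}\Bigl(\frac1{r-1}+e^{Lt}\|z\|_r\Bigr)\Bigr].
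\end{equation}

\subsection*{Step 3. Random initial states}

By (b) and Skorokhod's representation in $\R^\infty$, we may assume that almost surely $T^n_i(0)\to T_i(0)$ for every $i$. Given all these initial values, run the chains $T^n$ independently, and put $T(s)=e^{sA}T(0)$.

Let $r>\rho$, so that $T(0)\in\ell_\rho\subset\ell_r$. For every $k$,
\[
\|T^n(0)-T(0)\|_r\le\sum_{i\le k}|T^n_i(0)-T_i(0)|
+(\rho/r)^k\bigl(\|T^n(0)\|_\rho+\|T(0)\|_\rho\bigr).
\]
Let $n\to\infty$ and then $k\to\infty$. By \eqref{tight}, $\|T^n(0)-T(0)\|_r\to0$ in probability.

Let $R_n$ be the right side of \eqref{key} with $z=T(0)$. Its first term tends to $0$ in probability, as just shown. The other two tend to $0$ almost surely, by \eqref{delta} and because $\eta_n/n\to0$. Applying \eqref{key} conditionally on the initial values gives
\[
\E\min\{1,\|T^n-T\|_{r,t}\}\le\E\min\{1,R_n\}\longrightarrow0.
\]
This proves \eqref{conv}.

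Finally, $T^n$ and $T$ have paths in $D^\rho_t$, by $0\le T^n_i\le\eta_n$ and Step 1. Convergence in $\|\cdot\|_{r,t}$ implies uniform convergence of every coordinate. It therefore implies convergence in the product topology, and also in the Skorokhod topology of $D([0,t],\R^\infty)$. So \eqref{conv} gives $T^n\Rightarrow T$ in $D^\rho_t$. \qed

\section{Complements}

The proof of Theorem A is now complete. The estimate \eqref{key} also gives an error bound.

\begin{corollary}
Let $\rho>1$ and $t\ge0$. There is a constant $C=C(d,\rho,t)$ such that, for $1\le\eta_n\le n$, $\lambda_n\le1$ and any deterministic initial state $T^n(0)=z$, the path $x(s)=e^{sA}z$ satisfies
\[
\E\|T^n-x\|_{\rho^2,t}\le C\,(1+\|z\|_\rho)^2\Bigl(1-\lambda_n+\frac1{\eta_n}+\sqrt{\frac{\eta_n}{n}}\Bigr).
\]
\end{corollary}

\begin{proof}
The derivation of \eqref{key} used only $\eta_n\le n$ and $\lambda_n\le1$. Bernoulli's inequality $(1-a)_+^{d-1}\ge1-(d-1)a$, valid for $a\ge0$, gives
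\[
|\psi_n(u)|\le d(1-\lambda_n)|u|+\binom d2\frac{u^2}{\eta_n}.
\]
Take $r=\rho^2$. Since $\sum_i\rho^{-2i}x_i(s)^2\le\|x(s)\|_\rho^2$, we get
\[
\Delta_n(t,z)\le2t\Bigl(d(1-\lambda_n)\|x\|_{\rho,t}+\binom d2\frac{\|x\|_{\rho,t}^2}{\eta_n}\Bigr).
\]
Bound $\|x\|_{\rho,t}$ by \eqref{growth} with weight $\rho$, and substitute in \eqref{key}.
\end{proof}

For example, in the Halfin--Whitt regime $\eta_n=\sqrt n$, $1-\lambda_n\sim\beta/\sqrt n$, the error is $O(n^{-1/4})$ for initial states bounded in $\ell_\rho$.

\begin{remark}[The condition $\eta_n=o(n)$ cannot be weakened to $\eta_n=O(n)$]
Take $\eta_n=n$ and $\lambda_n=1-1/n$ for $n\ge2$. Start with one queue of length $1$ and all others of length $n$. Then $T^n(0)\to z=(0,1,1,\dots)$ coordinatewise, and $\|T^n(0)\|_\rho\le(1+n\rho^{-n})/(\rho-1)$ is bounded. The solution of \eqref{ode} from $z$ has $x_1(0)=0$ and $x_1'(0)=1$, so $0<x_1(t)<1$ for small $t>0$. But $T^n_1(t)$ is the number of idle servers, an integer. Hence $T^n$ does not converge weakly to $x$.
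\end{remark}

\begin{remark}[The weight $r=\rho$]
Suppose that $T^n(0)\Rightarrow T(0)$ in the norm topology of $\ell_\rho$. Then \eqref{conv} holds for $r=\rho$ too: in Step 3, use Skorokhod's representation in $\ell_\rho$. Without this assumption, \eqref{conv} can fail for $r=\rho$ already at time $0$. For instance, let all queues start at length $k_n\to\infty$, with $\eta_n=\rho^{k_n}=o(n)$. Then $T(0)=0$, while $\|T^n(0)\|_\rho=1/(\rho-1)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} A.~D. Barbour and M.~J. Luczak, A law of large numbers approximation for Markov population processes with countably many types, \emph{Probab. Theory Related Fields} 153 (2012). arXiv:1001.0044.

\bibitem{BBD} S.~Bhamidi, A.~Budhiraja and M.~Dewaskar, Near equilibrium fluctuations for supermarket models with growing choices, \emph{Ann. Appl. Probab.} 32 (2022). arXiv:2006.03621.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

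\bibitem{survey} M.~van der Boor, S.~C. Borst, J.~S.~H. van Leeuwaarden and D.~Mukherjee, Scalable load balancing in networked systems: a survey of recent advances, \emph{SIAM Review} 64 (2022). arXiv:1806.05444.

\bibitem{DN} R.~W.~R. Darling and J.~R. Norris, Differential equation approximations for Markov chains, \emph{Probab. Surveys} 5 (2008), 37--79. arXiv:0710.3269.

\bibitem{EG} P.~Eschenfeldt and D.~Gamarnik, Supermarket queueing system in the heavy traffic regime. Short queue dynamics, arXiv:1610.03522 (2016).

\bibitem{Kal} E.~Yu. Kalimulina, Critical heavy traffic and diffusion limits for shortest-of-$d$ dynamic routing, arXiv:2611.22569 (2026).

\bibitem{Kurtz} T.~G. Kurtz, Solutions of ordinary differential equations as limits of pure jump Markov processes, \emph{J. Appl. Probab.} 7 (1970), 49--58.

\bibitem{Mit} M.~Mitzenmacher, The power of two choices in randomized load balancing, \emph{IEEE Trans. Parallel Distrib. Syst.} 12 (2001), 1094--1104.

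\bibitem{VDK} N.~D. Vvedenskaya, R.~L. Dobrushin and F.~I. Karpelevich, Queueing system with selection of the shortest of two queues: an asymptotic approach, \emph{Problems Inform. Transmission} 32 (1996), 15--27.

\bibitem{Ying} L.~Ying, Stein's method for mean field approximations in light and heavy traffic regimes, \emph{Proc. ACM Meas. Anal. Comput. Syst.} 1 (2017).

\end{thebibliography}

\end{document}
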